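# Direct proofs of Pandharipande's three theorems on the Gromov–Witten theory of the Riemann sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Toda conjecture, Pandharipande computed the one-point descendent invariants of $\mathbb P^1$ and the stationary invariants of degree one, and derived a Toda equation for Hurwitz numbers. We give short unconditional proofs of all three theorems. The first follows from a dimension count on the space of maps to $\mathbb P^1\times\mathbb P^1$ and polynomial interpolation. The second reduces to the first. The third holds because two explicit vectors have the same Virasoro highest weight.

## 1. Introduction

### The theorems

Let $y\in H^2(\mathbb P^1)$ be the point class. Brackets $\langle\cdots\rangle_{g,d}$ denote connected descendent invariants of $\mathbb P^1$ of genus $g$ and degree $d$. Put

$$S=\frac{\sinh(\lambda/2)}{\lambda/2}=\sum_{a\ge0}\gamma_a\lambda^a,$$

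$$Y_d=\sum_{g\ge0}\lambda^{2g}\langle\tau_{2g+2d-2}(y)\rangle_{g,d},\qquad X_d=\sum_{g\ge0}\lambda^{2g}\langle\tau_{2g+2d-1}(1)\rangle_{g,d}.$$

**Theorem 1.** For $d>0$,

$$Y_d=\frac{S^{2d-1}}{(d!)^2},\qquad X_d=\frac{2S^{2d-1}}{(d!)^2}\Big(\log S-\sum_{j=1}^d\frac1j\Big).$$

**Theorem 2.** If $a_1+\dots+a_n=2g$, then

$$\langle\tau_{a_1}(y)\cdots\tau_{a_n}(y)\rangle_{g,1}=\gamma_{a_1}\cdots\gamma_{a_n}.$$

Let $H_{g,d}$ be the automorphism-weighted number of connected genus $g$, degree $d$ covers of $\mathbb P^1$ that are simply branched over $2g+2d-2$ fixed points. Put

$$H(y_0)=\sum_{g\ge0,\ d>0}\lambda^{2g-2}e^{dy_0}\frac{H_{g,d}}{(2g+2d-2)!}.$$

**Theorem 3.**

$$\exp\big(H(y_0+\lambda)+H(y_0-\lambda)-2H(y_0)\big)=\lambda^2e^{-y_0}H_{y_0y_0}.$$

These are the three theorems of [P], where each is conditional on the Toda conjecture for the full descendent potential of $\mathbb P^1$.

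### Previous proofs

Theorems 1 and 2 became unconditional through the work of Okounkov and Pandharipande [OP1, OP2], who proved the Toda conjecture. They localize on the target, which produces linear Hodge integrals with arbitrarily many marked points. They evaluate these at integer arguments using the ELSV formula and the infinite wedge, and then extend the resulting operator formula to general arguments. Dubrovin and Zhang [DZ] gave another route to the Toda conjecture, through the Virasoro constraints.

Okounkov [O] proved Theorem 3. He uses Burnside's character formula and the central character of a transposition to write the generating series as a matrix element in the infinite wedge. He then applies the Hirota equations of the 2-Toda hierarchy. Dubrovin, Yang and Zagier [DYZ] revisited the equation and recast it as a quadratic recursion; see [Li] for a recent account. The proofs known to me all pass through Schur functions or free fermions.

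### What is new

The statements are known; the contribution is the proofs. They use no characters, Schur functions, fermions, integrable hierarchies, ELSV formula or Virasoro constraints. The Toda conjecture itself is neither assumed nor reproved.

* For Theorem 1, the torus acts on an auxiliary line and not on the target. There is no sum over partitions, and no Hodge integral is evaluated beyond the degree zero initial condition that [P] also uses.
* Theorem 2 follows from the case $d=1$ of Theorem 1 by a standard factorization, which we prove.
* Theorem 3 is proved from the description of covers by permutations, using only commutators of differential operators. Section 4 is self-contained and independent of Sections 2 and 3.

Several ideas are borrowed. Localization on the graph space is Givental's genus zero method [Gi]. Inserting Hodge classes so that Mumford's relation applies comes from [FP]. The degenerate contribution formula of [P2] suggested why a power of $S$ should appear. The cut-and-join operator is that of Goulden and Jackson [GJ], and its cubic form appears in [FW]. Splitting two copies of it into Heisenberg and Virasoro parts is familiar from work on the AGT correspondence [AFLT, BB].

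### Quoted results

Sections 2 and 3 use the basic properties of virtual classes and the three facts below, all of which predate [P]. Let $\mathbb E$ be the Hodge bundle, of rank $g$, and put $\Lambda(z)=\sum_i(-1)^ic_i(\mathbb E)z^{g-i}$. Degrees and dimensions are complex.

**Virtual localization [GP].** Let $\mathbb C^*$ act on a smooth projective variety, and hence on a space $M$ of stable maps to it. For an equivariant class $\alpha$,

$$\int_{[M]^{\rm vir}}\alpha=\sum_F\int_{[F]^{\rm vir}}\frac{\alpha|_F}{e(N_F^{\rm vir})},$$

where $F$ runs over the fixed loci. The left side is a polynomial in the equivariant parameter $z$, and it vanishes if $\deg\alpha<\operatorname{vdim}M$.

**Mumford's relation [Mu].** $c(\mathbb E)\,c(\mathbb E^\vee)=1$.

**The degree zero integrals [FP, Theorem 2].**

$$1+\sum_{g\ge1}\sum_{i=0}^g t^{2g}k^i\int_{\overline M_{g,1}}\psi^{2g-2+i}c_{g-i}(\mathbb E)=\Big(\frac{t/2}{\sin(t/2)}\Big)^{k+1}.\tag{1}$$

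## 2. Proof of Theorem 1

We work in $H^*(\mathbb P^1)[[\lambda]]=\mathbb Q[[\lambda]][y]/(y^2)$ and write $\int$ for the coefficient of $y$. Define

$$J_d^\pm=\sum_{g\ge0}\lambda^{2g}\,\mathrm{ev}_*\Big(\frac{c(\mathbb E)\Lambda(\pm1)}{1\mp\psi}\cap[\overline M_{g,1}(\mathbb P^1,d)]^{\rm vir}\Big),$$

where the unstable term $g=d=0$ is $1$. Since $\Lambda(1)=c(\mathbb E^\vee)$, Mumford's relation gives

$$J_d^+=Y_d+yX_d\qquad(d>0).$$

The series $J_d^-$ are auxiliary, and we will not need their values.

In degree zero the moduli space is $\overline M_{g,1}\times\mathbb P^1$, with virtual class $e(\mathbb E^\vee\otimes T_{\mathbb P^1})=\Lambda(2y)$. So (1), with $t^2=-\lambda^2$ and $k=-2y$, says that

$$J_0^+=S^{2y-1}.\tag{2}$$

### Step 1. Two integrals that vanish by dimension

Let $B$ be a second projective line, on which $\mathbb C^*$ acts with tangent weights $z$ at $0$ and $-z$ at $\infty$. The action on the original $\mathbb P^1$ is trivial. Consider

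$$G=\overline M_{g,0}(\mathbb P^1\times B,(d,1)),\qquad \operatorname{vdim}G=g+2d+1.$$

A fixed map consists of a line $\{x\}\times B$ with two possibly absent tails. The tail $C_0$ maps to $\mathbb P^1\times\{0\}$ with genus $h$ and degree $a$. The tail $C_\infty$ maps to $\mathbb P^1\times\{\infty\}$ with genus $g-h$ and degree $b=d-a$. Thus the fixed loci are

$$F=\overline M_{h,1}(\mathbb P^1,a)\times_{\mathbb P^1}\overline M_{g-h,1}(\mathbb P^1,b),$$

where $\overline M_{0,1}(\mathbb P^1,0)$ means $\mathbb P^1$ and corresponds to an absent tail. The virtual class of $F$ is the product of the two virtual classes, pulled back along the diagonal of $\mathbb P^1$.

The tail $C_0$ contributes the factor

$$\frac{\Lambda(z)}{z(z-\psi)}\tag{3}$$

to $1/e(N_F^{\rm vir})$. Here $z$ comes from moving the node along $B$, $z-\psi$ from smoothing it, and $\Lambda(z)$ from the obstruction space $H^1(C_0,\mathcal O)\otimes T_0B$. The tail $C_\infty$ contributes the same factor with $-z$ in place of $z$. An absent tail contributes $1$. On $F$, the Hodge bundle is the sum of the Hodge bundles of the tails, with trivial action.

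We next define divisor classes that record the degree and genus of $C_0$. Let $\pi:\mathcal C\to G$ be the universal curve and $f$ the universal map. Let $[0]$ be the equivariant class of $0\in B$. For an equivariant line bundle $\mathcal L$ on $\mathcal C$, put

$$\delta(\mathcal L)=\pi_*\big(c_1(\mathcal L)\,f^*[0]\big).$$

The class $f^*[0]$ restricts to $z$ on $C_0$ and to zero on $C_\infty$. Integrating over the three pieces of a fixed curve gives

$$\delta(\mathcal L)|_F=z\deg(\mathcal L|_{C_0})+c_1(\mathcal L|_{(x,0)}).$$

Set $\Omega=\delta(f^*\mathcal O_{\mathbb P^1}(1))$ and $\Theta=\delta(\omega_\pi\otimes f^*T_B)$. Then

$$\Omega|_F=y+az,\qquad \Theta|_F=2hz.$$

The first formula is immediate. For the second, if $C_0$ is present then $\omega_\pi$ has degree $2h-1$ on it and is trivialized at the node by the residue. This gives $(2h-1)z+z$. If $C_0$ is absent, then $\omega_\pi\otimes f^*T_B$ is trivial at $(x,0)$, which gives $0$.

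Let $Q$ be a polynomial of degree at most $2d$. Every term of $c(\mathbb E)Q(\Omega)$ has degree at most $g+2d$, so its integral over $[G]^{\rm vir}$ vanishes. Localize, set $z=1$, and sum over $g$ with weight $\lambda^{2g}$. By (3), the result is

$$\sum_{a+b=d}\int Q(y+a)\,J_a^+J_b^-=0\qquad(\deg Q\le2d).\tag{4}$$

For $d=1$, the integral of $c(\mathbb E)\Theta$ vanishes for the same reason. Writing a prime for $\lambda\,\partial/\partial\lambda$, we obtain

$$\int\big((J_0^+)'J_1^-+(J_1^+)'J_0^-\big)=0.\tag{5}$$

### Step 2. Interpolation

Put $R_a^\pm=J_a^\pm\prod_{j=1}^a(j\pm y)^2$. Fix $d$, and for $0\le a\le d$ let

$$Q_a(\xi)=\prod_{0\le j\le d,\ j\ne a}(\xi-j)^2.$$

Since $y^2=0$, we have $Q_a(y+j)=0$ for $j\ne a$ in $\{0,\dots,d\}$. Also,

$$Q_a(y+a)\,J_a^+J_{d-a}^-=R_a^+R_{d-a}^-.$$

Taking $Q=Q_a$ in (4) shows that $R_a^+R_{d-a}^-$ has no $y$ term.

Next take $Q=(\xi-a)Q_a-\xi Q_0$, which has degree at most $2d$ because the leading terms cancel. This gives $\int yR_a^+R_{d-a}^-=\int yR_0^+R_d^-$. Therefore

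$$R_a^+R_b^-=N_{a+b}$$

for some series $N_d\in\mathbb Q[[\lambda]]$.

The series $N_0$ has constant term $1$, so we may put $\rho=N_1/N_0$. Then

$$R_{a+1}^\pm N_0=R_0^\pm N_{a+1}=R_a^\pm N_1.$$

Hence $R_{a+1}^\pm=\rho R_a^\pm$, that is,

$$J_d^\pm=\frac{\rho^d\,J_0^\pm}{\prod_{j=1}^d(j\pm y)^2}.\tag{6}$$

### Step 3. The ratio $\rho$

By (6), $J_1^\pm=\rho J_0^\pm(1\mp2y)$. Substitute this into (5), divide by $N_0=J_0^+J_0^-$, and use (2):

$$0=\int\Big(2\rho\,(2y-1)\frac{S'}S+\rho'(1-2y)\Big)=4\rho\frac{S'}S-2\rho'.$$

So $\rho/S^2$ is constant. Since $\rho(0)=\langle\tau_0(y)\rangle_{0,1}=1$, we have $\rho=S^2$. Now (2) and (6) give

$$Y_d+yX_d=\frac{S^{2d-1+2y}}{\prod_{j=1}^d(j+y)^2}.$$

Expanding modulo $y^2$ proves Theorem 1. ∎

## 3. Proof of Theorem 2

We show that the degree one invariants are multiplicative. This is also a case of the degeneration formula (see [OP1]). The direct argument below uses the two equivariant lifts of the point class, a device also used in [P, §3.3].

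Fix $a_1,\dots,a_n$. For disjoint subsets $I,I'\subset\{1,\dots,n\}$, define an element of $\mathbb Q[z][[\lambda]]$ by

$$\Phi(I,I')=\sum_g\lambda^{2g}\int_{[\overline M_{g,I\sqcup I'}(B,1)]^{\rm vir}}\prod_{i\in I}\psi_i^{a_i}\mathrm{ev}_i^*[0]\prod_{i\in I'}\psi_i^{a_i}\mathrm{ev}_i^*[\infty].$$

A fixed map is a copy of $B$ with possibly absent contracted tails at $0$ and $\infty$. It contributes only if the markings $I$ lie over $0$ and the markings $I'$ lie over $\infty$. The two ends contribute independent factors, as in (3). Thus $\Phi(I,I')=V_I(z)V_{I'}(-z)$, where

$$V_I(z)=\sum_h\lambda^{2h}z^{|I|}\int_{\overline M_{h,I\sqcup\{*\}}}\frac{\Lambda(z)\prod_{i\in I}\psi_i^{a_i}}{z(z-\psi_*)}.$$

The unstable terms with $h=0$ are $1$ for $I=\varnothing$ and $(-z)^{a_i}$ for $I=\{i\}$. The factorization implies

$$\Phi(I,I')\,\Phi(\varnothing,\varnothing)=\Phi(I,\varnothing)\,\Phi(\varnothing,I').$$

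Now set $z=0$, so that both $[0]$ and $[\infty]$ become the point class. We have $\Phi(\varnothing,\varnothing)=1$, since $\overline M_{g,0}(B,1)$ has virtual dimension $2g$ and is a point for $g=0$. By induction on $n$,

$$\sum_g\lambda^{2g}\Big\langle\prod_i\tau_{a_i}(y)\Big\rangle_{g,1}=\prod_i\sum_g\lambda^{2g}\langle\tau_{a_i}(y)\rangle_{g,1}.$$

Theorem 1 gives $Y_1=S$, so the $i$th factor on the right is $\gamma_{a_i}\lambda^{a_i}$. ∎

## 4. Proof of Theorem 3

Define

$$Z(q)=\sum_{d,r\ge0}\frac{q^d\lambda^r}{d!\,r!}\,\#\{r\text{-tuples of transpositions in }\mathfrak S_d\text{ with product }1\}.$$

By the monodromy description of covers, $d!\,H_{g,d}$ is the number of these tuples that have $r=2g+2d-2$ and act transitively. Splitting a tuple into orbits gives $H=\log Z(q)$ with $q=e^{y_0}/\lambda^2$. So Theorem 3 is the identity

$$Z(q)^2\,q^{-1}(q\partial_q)^2\log Z(q)=Z(qe^\lambda)\,Z(qe^{-\lambda}).\tag{7}$$

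### Step 1. Two copies of the cut-and-join operator

On $\mathcal F=\mathbb Q[p_1,p_2,\dots]$, let $a_{-k}=p_k$ and $a_k=k\,\partial/\partial p_k$ for $k>0$. Give $\mathcal F$ the symmetric bilinear form

$$\langle f,f'\rangle=\big(f(a_1,a_2,\dots)f'\big)\big|_{p=0},$$

for which $a_k$ is adjoint to $a_{-k}$. Put

$$D=\sum_{k>0}a_{-k}a_k,\qquad K=\frac12\sum_{i,j>0}\big(a_{-i}a_{-j}a_{i+j}+a_{-i-j}a_ia_j\big).$$

The operator $D$ measures degree, where $\deg p_k=k$, and it commutes with $K$.

For a permutation $\sigma$, let $p_\sigma$ be the monomial with one factor $p_k$ for each $k$-cycle. A transposition either cuts one cycle or joins two, and the two terms of $K$ count these possibilities. Thus $Kp_\sigma=\sum_\tau p_{\sigma\tau}$, summed over transpositions $\tau$. Pairing with $e^{sp_1}$ sets $p_1=s$ and all other $p_k$ to zero. Hence, as formal series,

$$\langle e^{sp_1},e^{\lambda(K+\mu D)}e^{tp_1}\rangle=Z(ste^{\mu\lambda})\qquad(\mu\in\mathbb Q).\tag{8}$$

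Take a second copy of $\mathcal F$, with variables $\tilde p_k$ and operators $b_k$, and give $\mathcal F\otimes\mathcal F$ the product form. Set $a_0=\mu$ and $b_0=-\mu$. Then

$$W_\mu:=(K+\mu D)\otimes1+1\otimes(K-\mu D)=\frac16\sum_{i+j+k=0}{:}\,a_ia_ja_k+b_ib_jb_k\,{:}\,.$$

The indices run over $\mathbb Z$, and the colons mean that factors with positive index are placed on the right.

Change variables to $u_k=a_k+b_k$ and $v_k=a_k-b_k$. Then $u_0=0$ and $v_0=2\mu$, and

$$[u_m,v_n]=0,\qquad [u_m,u_n]=[v_m,v_n]=2m\,\delta_{m+n,0}.$$

Accordingly $\mathcal F\otimes\mathcal F=\mathcal U\otimes\mathcal V$, where $\mathcal U=\mathbb Q[p_k+\tilde p_k]_{k>0}$ and $\mathcal V=\mathbb Q[p_k-\tilde p_k]_{k>0}$. The form is the product of its restrictions to these two factors.

Substitute $a=(u+v)/2$ and $b=(u-v)/2$ into $W_\mu$. The terms odd in $v$ cancel, leaving

$$W_\mu=\frac1{24}\sum_{i+j+k=0}{:}u_iu_ju_k{:}+\frac12\sum_{n\ne0}u_{-n}L_n,\qquad L_n=\frac14\sum_{j+k=n}{:}v_jv_k{:}\,.\tag{9}$$

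Thus $W_\mu$ acts on $\mathcal V$, and depends on $\mu$, only through the operators $L_n$. Note that $L_n$ is adjoint to $L_{-n}$.

### Step 2. The commutators of the $L_n$ do not depend on $\mu$

We claim that

$$[L_m,L_n]=(m-n)L_{m+n}+\kappa_m\delta_{m+n,0},\tag{10}$$

with constants $\kappa_m$ independent of $\mu$. This is the usual oscillator representation of the Virasoro algebra [KR, Lecture 2]. We include the proof.

From the definition, $[L_m,v_k]=-kv_{m+k}$. By the Jacobi identity, $[L_m,L_n]-(m-n)L_{m+n}$ commutes with every $v_k$. It therefore commutes with all multiplications and partial derivatives on the polynomial ring $\mathcal V$, so it is a scalar. By degree, this scalar vanishes unless $m+n=0$.

For $m=-n>0$, the scalar is $\langle L_{-m}1,L_{-m}1\rangle-2m\mu^2$, because $L_m1=0$ and $L_01=\mu^2$. Now

$$L_{-m}1=\mu\,v_{-m}1+\frac14\sum_{0<j<m}v_{-j}v_{j-m}1.$$

The two summands are orthogonal. The first has squared norm $2m\mu^2$, and the second does not involve $\mu$. This proves (10).

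### Step 3. Two vectors of weight one

Consider the two choices

$$(\mu,w)=(1,\ 1)\qquad\text{and}\qquad(\mu,w)=(0,\ p_1-\tilde p_1).$$

In both cases $w\in\mathcal V$ satisfies

$$L_0w=w,\qquad L_nw=0\quad(n>0).\tag{11}$$

For the first choice this is immediate. For the second, $w=v_{-1}1$ and $L_nw=v_{n-1}1$ for $n\ge0$, with $v_0=0$.

It follows that every number

$$\frac{\langle w,L_{n_1}\cdots L_{n_k}w\rangle}{\langle w,w\rangle}\tag{12}$$

is the same for the two choices. Indeed, (10) rewrites any word as a linear combination of words with weakly increasing indices, with coefficients independent of $\mu$. By (11) and adjointness, such a word gives $1$ if all its indices are zero, and gives $0$ otherwise.

Now let $f,f'\in\mathcal U$ and expand

$$\frac{\langle fw,W_\mu^r(f'w)\rangle}{\langle w,w\rangle}$$

using (9). The result is a finite sum. Each term is a matrix element in $\mathcal U$, independent of $(\mu,w)$, times a number of the form (12). Consequently the formal series

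$$\frac{\big\langle e^{s(p_1+\tilde p_1)}w,\ e^{\lambda W_\mu}\big(e^{t(p_1+\tilde p_1)}w\big)\big\rangle}{\langle w,w\rangle}\tag{13}$$

is the same for the two choices. We evaluate it for each, using (8).

For $(\mu,w)=(1,1)$, the series (13) is $Z(ste^\lambda)Z(ste^{-\lambda})$.

For $(\mu,w)=(0,p_1-\tilde p_1)$, we have $\langle w,w\rangle=2$. Write $T=Z(st)$. Multiplying $e^{sp_1}$ by $p_1$ amounts to differentiating in $s$, and likewise for $t$. So (13) is

$$T\,T_{st}-T_sT_t=T^2\,\partial_s\partial_t\log T.$$

On functions of $q=st$, we have $\partial_s\partial_t=q^{-1}(q\partial_q)^2$. Equating the two values of (13) gives (7). ∎

**Remark.** Replace $e^{sp_1}$ and $e^{tp_1}$ by $\exp\sum_k s_kp_k/k$ and $\exp\sum_k t_kp_k/k$. The same proof then gives Okounkov's Toda equation for double Hurwitz numbers [O], with the derivatives taken in $s_1$ and $t_1$.
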